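\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gYM}{g_{\mathrm{YM}}}
\begin{document}

\title{A note on the cusp anomaly of $\cN=4$ SYM at strong coupling beyond the planar limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong coupling expansion of the light-like cusp anomaly $f(\lambda,N)$ of $\cN=4$ SYM is completely known in the planar limit. Here we compute its leading non-planar correction for a Wilson line in the fundamental representation and find $\lambda^{3/2}/(48\pi N^2)$. At this order the sum over world-sheet topologies reduces to a local functional of the classical surface with three coefficients. We determine all three in the gauge theory, using localization and two sum rules, and recover one of them independently from a torus amplitude. The functional also gives the correction at any cusp angle, to the quark-antiquark potential, and for any smooth contour with constant scalar coupling. The results remain valid at large $N$ and finite Yang-Mills coupling.
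\end{abstract}

\section{Introduction}

In $\cN=4$ SYM the anomalous dimension of a twist two operator grows with the spin as $f\ln S$. For large $N$ and large $\lambda=\gYM^2N$, Gubser, Klebanov and Polyakov \cite{GKP} obtained $f=\sqrt\lambda/\pi$ from the energy of a folded string. The same coefficient governs Wilson lines with a cusp \cite{KM}. When two half-lines in the fundamental representation meet with relative rapidity $\gamma$,
\begin{equation}
\langle W\rangle\sim\left(\frac{\Lambda_{\rm UV}}{\Lambda_{\rm IR}}\right)^{-\Gamma},\qquad
\Gamma\simeq\frac14\,f(\lambda,N)\,\gamma\qquad(\gamma\to\infty).
\label{def}
\end{equation}
Kruczenski \cite{Kru} evaluated this with a classical world-sheet in $AdS_5$. He recovered the value above and observed that the surface responsible for it is fixed by symmetry. We take (\ref{def}) as the definition of $f$ at finite $N$.

The planar problem has since been solved. World-sheet loops \cite{loops} and the BES equation \cite{BES} give
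\begin{equation}
f_{\rm pl}(\lambda)=\frac{\sqrt\lambda}{\pi}-\frac{3\ln2}{\pi}-\frac{\mathrm G}{\pi\sqrt\lambda}+\dots,
\end{equation}
where $\mathrm G$ is Catalan's constant, and the full transseries is now available \cite{BBP}. Much less is known about $1/N$ corrections. They have been computed through four loops at weak coupling \cite{four}. At strong coupling there is a D5-brane result for antisymmetric representations of rank of order $N$ \cite{Armoni}. For the fundamental string one needs a genus one calculation. Giombi, Kurlyand and Tseytlin \cite{GKT} got around this in ABJM theory by quantizing an M2 brane, a method that is not directly available in type IIB. To our knowledge the answer for $\cN=4$ SYM has not been obtained.

In this paper we show that
\begin{equation}
\boxed{\;f(\lambda,N)=f_{\rm pl}(\lambda)+\frac1{N^2}\left[\frac{\lambda^{3/2}}{48\pi}+O(\lambda\ln\lambda)\right]+O(N^{-4})\;}
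\label{main}
\end{equation}
This follows from a formula for any loop with constant scalar coupling. If $\Sigma$ is its minimal surface, the leading non-planar correction is
\begin{equation}
\delta\ln\langle W\rangle=-\frac{\lambda^{3/2}}{192\pi N^2}\int_\Sigma dA\,\bigl(1-2k-Q\bigr),
\label{functional}
\end{equation}
where $k$ and $Q$ are the quadratic and quartic invariants of the extrinsic curvature defined in (\ref{kQ}).

Several ingredients come from earlier work. The power $\lambda^{3/2}$ fits the pattern found in \cite{GT,GKT}. In flat space the term $Q$ is known for the D-string \cite{BBG}. Tseytlin \cite{Tse} recently obtained it for the type IIA string, from the M2 brane and from the collision region of a torus amplitude, and extended the M2 calculation to the ABJM background. We use effective string theory as in \cite{EST}, and we take from \cite{loc} the idea of fixing contact terms in AdS by localization. What is new is the functional in $AdS_5\times S^5$, its determination from the gauge theory for any $\gYM$, and the resulting non-BPS quantities.

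The derivation assumes the AdS/CFT correspondence and the usual local low energy expansion of a long string. It applies to the fundamental Wilson line. Twist two operators involve two world-sheets, and we only estimate the interaction between them.

In section 2 we find the general form of the correction. In section 3 we evaluate it on the Euclidean cusp, and in section 4 we fix its coefficients. In section 5 we continue to Minkowski signature, obtain (\ref{main}) and test it. Section 6 contains our conclusions.

\section{Long strings and Wilson loops}

In this section we show that the leading non-planar correction is local on the classical world-sheet, and we list the terms it can contain. We set the AdS radius to one and define
\begin{equation}
T=\frac1{2\pi\alpha'}=\frac{\sqrt\lambda}{2\pi},\qquad g_s=\frac{\lambda}{4\pi N},\qquad
\epsilon=\frac{\lambda}{96N^2}=\frac{g_s^2}{24T^2}.
\end{equation}
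For any quantity $X$, we write $\delta X$ for the leading term of $X-X_{\rm pl}$ at large $T$.

A loop with constant scalar coupling is described by a minimal surface $\Sigma\subset AdS_5$ at a point of $S^5$ \cite{Mal}. For $T\gg1$ the surface is smooth on the string scale. The light fields are the bulk supergravity multiplet and the Goldstone modes of the string. Integrating out the rest leaves supergravity coupled to the Green-Schwarz action, together with local terms on $\Sigma$.

Assign dimension one to the second fundamental form $K^i_{ab}$, to $F_5$ and to a covariant derivative, and dimension two to the Riemann tensor. The dimension of each has the same parity as its number of indices, so a scalar has even dimension $d$. Its coefficient is $T^{1-d/2}$ times a function of the string coupling. The $g_s\to0$ limits of these functions are part of the planar answer, and we need only the remainder.

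For $d<4$ there is no remainder, except possibly a multiple of the Euler number. The tension is fixed by the BPS condition. The Gauss equation trades $K^2$ for the Euler density and the ambient curvature. The other terms with $d=2$ are linear in the curvature or quadratic in $F_5$, so they would appear in the flat space amplitudes of a wound string with one or two supergravity quanta. These are three- and four-point amplitudes of half-BPS states in a maximally supersymmetric theory. The first are not corrected. Corrections to the second carry the kinematic factor of $R^4$, which is quartic in the momenta of the quanta and so starts at $d=4$.

The terms with $d=4$, which we call $\Delta S$, contribute at order $1/T$. Three kinds of contribution come next, at order $1/T^2$:
\begin{itemize}
\item local terms with $d=6$;
\item one world-sheet loop with a vertex from $\Delta S$;
\item emission and reabsorption of a supergravity quantum, of size $G_{10}T^2\sim g_s^2/T^2$.
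\end{itemize}
Power divergences in these loops are absorbed in the local terms, while a logarithmic divergence can leave a factor $\ln T$. Therefore
\begin{equation}
\ln\langle W\rangle-\ln\langle W\rangle_{\rm pl}=-\Delta S[\Sigma]+O(T^{-2}\ln T).
\label{count}
\end{equation}
As usual for a first order perturbation, $\Delta S$ is evaluated on the uncorrected surface. At genus one the error is $g_s^2T^{-2}\ln T\sim\lambda\ln\lambda/N^2$. We have not assumed that $g_s$ is small, so (\ref{count}) also holds for $N\to\infty$ at fixed $\gYM$.

We now list the terms in $\Delta S$. In $AdS_5$ the ambient curvature and $F_5$ supply only constants and epsilon tensors. On a minimal surface $K^i_{ab}$ is traceless. In an orthonormal frame it is described by $\kappa^i=K^i_{11}+iK^i_{12}$ and $\bar\kappa^i=K^i_{11}-iK^i_{12}$, which have spin $\pm2$ and a normal index $i=1,2,3$.

A single $\kappa$ has a free normal index, and three of them with at most one derivative cannot have spin zero. For terms with two $\kappa$'s and two derivatives we use the Codazzi equation, which makes $\kappa$ covariantly holomorphic. After integration by parts such terms reduce to a commutator of derivatives, and this is algebraic in $\kappa$ by the Gauss and Ricci equations. There is no boundary term, because $\kappa$ vanishes at the boundary of AdS. We are left with
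\begin{equation}
k=\kappa\cdot\bar\kappa=\tfrac12K^i_{ab}K^{i\,ab},\qquad Q=(\kappa\cdot\kappa)(\bar\kappa\cdot\bar\kappa),
\label{kQ}
\end{equation}
\begin{equation}
\Delta S=\int_\Sigma dA\,\bigl(c_0+c_1k+c_2Q+c_2'k^2\bigr).
\label{DS}
\end{equation}
The area is renormalized in the standard way. The Euler term is included in (\ref{DS}), since the Gaussian curvature of $\Sigma$ is $-1-k$.

The coefficients $c_2$ and $c_2'$ do not involve the background and can be read off in flat space. There the sixteen unbroken supercharges act irreducibly on the 256 states of one left-mover and one right-mover with given momenta. By Schur's lemma the two-body $S$-matrix does not depend on the polarizations. The vertex $Q$ has this property, whereas $k^2$ acts with opposite signs on symmetric traceless and on antisymmetric polarizations (see appendix B). Hence
\begin{equation}
c_2'=0,
\end{equation}
and three coefficients remain.

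\section{Cusp anomaly from the effective action}

In this section we evaluate (\ref{DS}) on the Euclidean cusp surface of \cite{DGO}. Let $\phi$ be the deflection angle, so that $\phi=0$ is a straight line. The surface lies in an $AdS_3$ with metric
\begin{equation}
ds^2=\cosh^2r\,dt^2+dr^2+\sinh^2r\,d\vartheta^2 .
\end{equation}
It extends along $t$, whose range is $\ln(\Lambda_{\rm UV}/\Lambda_{\rm IR})$, so $\Gamma$ is the action per unit $t$.

Let $\ell$ be the arc length of the profile in the $(r,\vartheta)$ plane and set $y=\cosh^2r$. The momentum
\begin{equation}
\nu=\cosh r\,\sinh^2r\,\frac{d\vartheta}{d\ell}
\end{equation}
is conserved. The profile has two branches that join at the positive root $y_0$ of $y^2-y=\nu^2$. Adding the two, the area element is
\begin{equation}
dA=dt\,\frac{y\,dy}{\sqrt P},\qquad P=y\,(y^2-y-\nu^2).
\end{equation}
The principal curvature along $t$ is the normal derivative of $\ln\cosh r$, which equals $\tanh r\,\sinh r\,d\vartheta/d\ell=\nu/y$. Only one normal direction is involved, so
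\begin{equation}
k=\frac{\nu^2}{y^2},\qquad Q=k^2 .
\end{equation}

Define $I_n=\int_{y_0}^\infty y^n\,dy/\sqrt P$, dropping the power divergence of $I_1$. The area per unit $t$ is $a=I_1$. The integrals of $k$ and $Q$ are $\nu^2I_{-1}$ and $\nu^4I_{-3}$. Integrating $d(y^n\sqrt P)$ gives
\begin{equation}
(2n+3)I_{n+2}-2(n+1)I_{n+1}-(2n+1)\nu^2I_n=0,\qquad n=-1,-2,-3,
\end{equation}
and these three relations imply
\begin{equation}
\nu^2I_{-1}=-a,\qquad \nu^4I_{-3}=-\left(\frac35+\frac{8}{15\nu^2}\right)a-\frac4{15}I_0 .
\label{red}
\end{equation}
The two remaining integrals are complete elliptic integrals with parameter $m$:
\begin{equation}
\nu^2=\frac{m(1-m)}{(1-2m)^2},\qquad
a=\frac{2\,[(1-m)\mathbb K-\mathbb E]}{\sqrt{1-2m}},\qquad
I_0=2\sqrt{1-2m}\;\mathbb K .
\label{ell}
\end{equation}
The angle follows from the Hamilton-Jacobi relation $da/d\phi=-\nu$, with $\phi=0$ at $\nu=0$. The classical cusp anomaly is $Ta$, and its correction is
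\begin{equation}
\delta\Gamma=(c_0-c_1)\,a+c_2\,\nu^4I_{-3}.
\label{dG}
\end{equation}

For small $\nu$, eq.~(\ref{ell}) gives $a\simeq-\frac\pi2\nu^2(1-\frac{15}8\nu^2)$, so that $\phi\simeq\pi\nu(1-\frac54\nu^2)$. At $\nu=0$ we also have $I_{-3}=\int_1^\infty dy\,y^{-4}(y-1)^{-1/2}=5\pi/16$. Thus
\begin{equation}
\delta\Gamma=-\frac\pi2(c_0-c_1)\left(\frac{\phi^2}{\pi^2}+\frac58\frac{\phi^4}{\pi^4}\right)+\frac{5\pi}{16}\,c_2\,\frac{\phi^4}{\pi^4}+O(\phi^6).
\label{small}
\end{equation}
At this order, then, the first two Taylor coefficients of $\delta\Gamma$ determine it at every angle.

\section{The coefficients from gauge theory}

In this section we compute those two Taylor coefficients. We start by stating the exact results that we use, all of which hold at finite $N$.

For $U(N)$ the circular loop is $W_\circ=e^{\lambda/8N}L^1_{N-1}(-\lambda/4N)$ \cite{circle}. Its expansion gives
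\begin{equation}
\ln W_\circ-\ln W_{\circ,\rm pl}=\epsilon\sqrt\lambda+O(\lambda/N^2),
\label{Wc}
\end{equation}
both at genus one and at fixed $\gYM$ \cite{circle,DF}. Passing to $SU(N)$ changes only the error term. The surface for the circle has $k=Q=0$ and area $-2\pi$, so $2\pi c_0=\epsilon\sqrt\lambda$, that is
\begin{equation}
c_0=\epsilon T .
\label{c0}
\end{equation}

Next, allow the scalar coupling to jump by an angle $\theta$ at the cusp. Through fourth order in the angles \cite{CHMS,CGJP},
\begin{equation}
\Gamma=\xi\,\frac{2\phi}{1-\phi^2/\pi^2}\,B\bigl(\lambda(1-\phi^2/\pi^2)\bigr)+\xi^2\phi^2\,\cC,\qquad
\xi=\frac{\cos\phi-\cos\theta}{\sin\phi}.
\end{equation}
Here $B(\lambda)=\frac{\lambda}{2\pi^2}\partial_\lambda\ln W_\circ$ is the Bremsstrahlung function, and the equation defines the curvature function $\cC$. At $\theta=0$,
\begin{equation}
\Gamma=-B\phi^2-\left[\frac B{12}+\frac{B-\lambda\partial_\lambda B}{\pi^2}-\frac\cC4\right]\phi^4+O(\phi^6).
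\label{taylor}
\end{equation}
From (\ref{Wc}) we have $B\simeq\sqrt\lambda/4\pi^2$ and $\delta B=3\epsilon\sqrt\lambda/4\pi^2$. Integrability gives $\cC$ only in the planar limit, so $\delta\cC$ has to be found in another way.

For this we use the four-point function of the displacement multiplet on the straight line. Superconformal symmetry reduces it to one function of the cross ratio $x$ \cite{LMM}. We write that function, in the conventions of \cite{CGJP}, as $2x+\frac{x}{x-1}+x^2\psi(x)$. Crossing requires $\psi(1-x)=-\psi(x)$. In terms of
\begin{equation}
\cI=\int_0^1x\,\psi(x)\,dx,\qquad \cJ=\int_0^1\frac{\psi(x)-\psi(0)}{x}\,dx,
\end{equation}
there are three exact relations:
\begin{align}
-2\psi(0)&=3\,\frac{\partial_\lambda^2\ln W_\circ}{(\partial_\lambda\ln W_\circ)^2},\label{r1}\\
\cI-2\cJ+2\psi(0)&=\frac1{4B},\label{r2}\\
\cI+2\psi(0)&=\frac{\cC}{4B^2}.\label{r3}
\end{align}
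They are eqs.~(2.19), (2.45) and (2.40) of the second paper in \cite{CGJP}. The first comes from localization \cite{LMM,GK}. The other two are derived by conformal perturbation theory on the line \cite{DKS,CGJP,EGP}, with no use of planarity.

By the counting of section 2, $\delta\psi$ is the tree level contribution of the supersymmetric completion of $\Delta S$, expanded around $AdS_2$. It is of order $T^{-3}$. There are no exchange diagrams, because the displacement multiplet does not appear in its own operator product. So $\delta\psi$ is a contact diagram with at most eight derivatives.

We show in appendix A that exactly two such functions are allowed. They have the form $\psi_n(x)=h_n(x)-h_n(1-x)$, with
\begin{align}
h_0&=-\frac{1-x^2}{x^2}\ln(1-x)-\frac1x,\\
h_1&=-\frac{(1-x)(1+x^5)}{x^4}\ln(1-x)-\frac1{x^3}+\frac1{2x^2}+\frac1{6x}+\frac x2 .
\end{align}
The integrals that we need are also computed there:
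\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|cc}
 &\psi(0)&\cI&\cJ&\cI-2\cJ+2\psi(0)&\cI+2\psi(0)\\ \hline
\psi_0&\frac32&\frac{\pi^2}3-\frac72&-\frac{\pi^2}3-\frac14&\pi^2&\frac{\pi^2}3-\frac12\\
\psi_1&-\frac14&\frac7{72}&-\frac{29}{144}&0&-\frac{29}{72}
\end{array}
\label{table}
\end{equation}
The leading planar correlator is $\psi=\psi_0/\sqrt\lambda$ \cite{GRT,LMM}. It satisfies (\ref{r1}) and (\ref{r2}), and (\ref{r3}) then returns the known planar value $\cC\simeq\frac{\sqrt\lambda}{4\pi^4}\bigl(\frac{\pi^2}3-\frac12\bigr)$.

Now write
\begin{equation}
\delta\psi=\frac{\epsilon}{\sqrt\lambda}\,(b_0\psi_0+b_1\psi_1).
\end{equation}
Inserting $\ln W_\circ\simeq\sqrt\lambda+\lambda^{3/2}/96N^2$, the right hand sides of (\ref{r1}) and (\ref{r2}) become
\begin{equation}
-\frac3{\sqrt\lambda}\,\frac{1-3\epsilon}{(1+3\epsilon)^2}
\qquad\text{and}\qquad
\frac{\pi^2}{\sqrt\lambda\,(1+3\epsilon)} .
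\end{equation}
Their terms linear in $\epsilon$ give $-3b_0+\frac12b_1=27$ and $\pi^2b_0=-3\pi^2$. Hence
\begin{equation}
b_0=-3,\qquad b_1=36 .
\end{equation}
The third relation now determines the curvature function:
\begin{equation}
\delta\!\left(\frac{\cC}{4B^2}\right)=-\frac{\epsilon}{\sqrt\lambda}(\pi^2+13)
\quad\Longrightarrow\quad
\delta\cC=\frac{\epsilon\sqrt\lambda}{4\pi^4}\,(\pi^2-16).
\end{equation}
We substitute this in (\ref{taylor}), using $\lambda\partial_\lambda\delta B=\frac32\delta B$. The terms proportional to $\phi^4/\pi^2$ cancel, leaving
\begin{equation}
\delta\Gamma=-2\pi\epsilon T\left(\frac34\frac{\phi^2}{\pi^2}+\frac58\frac{\phi^4}{\pi^4}\right)+O(\phi^6).
\end{equation}
Comparison with (\ref{small}) gives $c_0-c_1=3\epsilon T$ and $c_2=-\epsilon T$. Together with (\ref{c0}),
\begin{equation}
(c_0,c_1,c_2)=\epsilon T\,(1,-2,-1),\qquad \epsilon T=\frac{g_s^2}{24T}=\frac{\lambda^{3/2}}{192\pi N^2},
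\label{coeffs}
\end{equation}
which is (\ref{functional}). We did not expand in $g_s$ to get here. The coefficients are nevertheless proportional to $g_s^2$, so they receive no higher genus or instanton corrections.

From (\ref{red}) and (\ref{dG}), the correction at arbitrary angle is
\begin{equation}
\delta\Gamma=\frac{\lambda^{3/2}}{192\pi N^2}\left[\left(\frac{18}5+\frac8{15\nu^2}\right)a+\frac4{15}\,I_0\right].
\label{angle}
\end{equation}
For example, antiparallel lines correspond to $m\to\frac12$, where $\nu\to\infty$ and $I_0\to0$. In this limit $\delta\Gamma=\frac{18}5\epsilon\,Ta$. The potential \cite{Mal} between a quark and an antiquark at distance $L$ is therefore corrected by
\begin{equation}
\delta V=-\frac{4\pi^2\sqrt\lambda}{\Gamma(1/4)^4\,L}\cdot\frac{3\lambda}{80N^2}.
\end{equation}

\section{Wilson loop in Minkowski signature}

In this section we take the light-like limit of (\ref{angle}), check the result, and discuss its relation to twist two operators.

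As in \cite{Kru}, we continue to $\phi=i\gamma$. Real $\gamma$ corresponds to $m<0$, or $-\frac14<\nu^2<0$. In this range $y\ge y_0>\frac12$, so $|k|<1$ and the derivative expansion stays under control for all $\gamma$.

The light-like limit is $m\to-\infty$, where $\nu^2\to-\frac14$. Both $a$ and $I_0$ diverge logarithmically, and (\ref{ell}) shows that $I_0=2a+O(1)$. The relation $da/d\gamma=|\nu|$ gives $a\simeq\gamma/2$. The bracket in (\ref{angle}) therefore tends to
\begin{equation}
\left(\frac{18}5-\frac{32}{15}+\frac8{15}\right)a=2a\simeq\gamma .
\end{equation}
By the definition (\ref{def}),
\begin{equation}
\delta f=4\epsilon T=\frac{g_s^2}{6T}=\frac{\lambda^{3/2}}{48\pi N^2},
\label{df}
\end{equation}
which is (\ref{main}).

The same number can be read off directly from the limiting surface of \cite{Kru}, given in Poincar\'e coordinates by $z^2=2(x_0^2-x_1^2)$. It lies in $AdS_3$ and has a flat induced metric, so $k=-1$ and $Q=1$. The corrected action is then the area times a constant, and
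\begin{equation}
\delta f=2\,(c_0-c_1+c_2).
\label{null}
\end{equation}

At large $N$ and fixed $\gYM$, the new term is as large as the two-loop world-sheet correction. In that regime we obtain
\begin{equation}
f=\frac{\gYM\sqrt N}{\pi}-\frac{3\ln2}{\pi}+\frac1{\pi\sqrt N}\left(\frac{\gYM^3}{48}-\frac{\mathrm G}{\gYM}\right)+O\!\left(\frac{\ln N}{N}\right).
\label{fixed}
\end{equation}
By S-duality, the result for a dyonic line with coprime charges $(p,q)$ follows on replacing $\gYM^2$ by $4\pi|p+q\tau|^2/\mathrm{Im}\,\tau$, where $\tau$ is the complexified coupling.

There are three checks that use information not contained in section 4.

\emph{The torus.} The value of $c_2$ was found from gauge theory data, but it is a flat space quantity. Restoring units, (\ref{coeffs}) predicts $c_2=-\frac\pi{12}g_s^2\alpha'$. In appendix B we obtain this number from the genus one amplitude of a wound type IIB string. It also agrees with the type IIA result, eq.~(2.38) of \cite{Tse}, whose invariant $\mathfrak I_4$ equals $2Q$.

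\emph{The D-string.} For a 't Hooft line, S-duality turns $\epsilon$ into $\pi^2/6\lambda$. We then predict $c_2=-\frac{\pi^2}6\alpha'^2T_{D1}$, where $T_{D1}$ is the D-string tension. The disk level action, eq.~(2.14) of \cite{BBG}, reduces on a minimal surface in flat space to $T_{D1}\bigl(1-\frac{\pi^2\alpha'^2}{48}\cdot8Q\bigr)$, in agreement. This tests the absence of corrections to $c_2$ at $g_s\to\infty$.

\emph{ABJM theory.} The form (\ref{DS}) also applies to surfaces in an $AdS_3$ subspace of $AdS_4\times CP^3$, with the same $c_2=-g_s^2/24T$. Localization in that theory gives \cite{GT,BT}
\begin{equation}
\delta\ln W_\circ=\frac{\pi g_s^2}{12T},\qquad \delta B=\frac{g_s^2}{24\pi T}.
\end{equation}
Hence $c_0=g_s^2/24T$ and $c_0-c_1=2\pi\,\delta B=g_s^2/12T$. Eq.~(\ref{null}) then predicts $\delta f=g_s^2/12T$. This is exactly the value computed from the M2 brane determinant in eq.~(1.35) of \cite{GKT}.

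Finally, twist two operators are related to the adjoint line, which has two world-sheets. Eq.~(\ref{df}) gives the correction to each sheet separately, but at order $1/N^2$ the sheets also interact. We have not computed this interaction, and what follows is only an estimate.

Two sheets within a string length of each other have an interaction energy density of order $g_s^2T$. At larger separation it falls as the sixth power of the distance, so short distances dominate the average over $S^5$. For $S\to\infty$ at fixed $\lambda$, each sheet is spread over the whole sphere \cite{AM}. The probability of overlap is then of order $T^{-5/2}$, which gives a contribution of order $\lambda^{5/4}/N^2$, up to logarithms. If this estimate is right, (\ref{df}) is also the leading non-planar term in the coefficient of $\ln S$.

\section{Conclusions}

We have extended the strong coupling calculation of the light-like cusp anomaly to the first non-planar order, with the result (\ref{main}). The correction is the integral of a local density over the classical surface. Supersymmetry leaves three coefficients in this density, and they are fixed by the circular loop and the four-point function on the straight line. The one that survives in flat space agrees with string amplitudes at both weak and strong string coupling. The same reasoning reproduces the known ABJM result.

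The next term, of order $\lambda/N^2$, is not local, since supergravity exchange enters there. It would be interesting to compute it, and to replace our estimate for the adjoint line by a calculation. The functional (\ref{functional}) could also be evaluated on the surfaces of light-like polygons and extended to surfaces that move on $S^5$.

\appendix
\section{Contact diagrams}

We follow the method of \cite{LMM,FM}, where families of such solutions are discussed. A contact diagram that obeys crossing has the form
\begin{equation}
\psi=\sigma(1-x)\ln x-\sigma(x)\ln(1-x)+r(x),
\end{equation}
where $\sigma$ and $r$ are rational with poles only at $0$ and $1$. The operator product expansion requires $\psi$ to be finite at $x=0$, so $\sigma(w)$ is a Laurent polynomial in $w=1-x$.

The long multiplets exchanged at this order are two-particle states with even unperturbed dimension. This implies the braiding relation
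\begin{equation}
\psi(x)+\frac1{w^2}\,\psi\!\left(\frac{x}{x-1}\right)=\frac{2\psi(0)}{w},
\label{braid}
\end{equation}
in which $\ln x$ is continued as $\ln|x|$. The coefficients of the two logarithms give
\begin{equation}
\sigma(w)+w^{-2}\sigma(1/w)=0,\qquad \sigma(w)-\sigma(1-w)+w^{-2}\sigma(1-1/w)=0 .
\end{equation}
The first equation says that $\sigma(w)=p(w)-w^{-2}p(1/w)$ for a polynomial $p$. The polynomial part of the second gives $p(w)=p(1-w)$, so $p$ is a polynomial in $w(1-w)$. Given $\sigma$, there is at most one $r$: the difference of two choices has no poles, and no nonzero polynomial satisfies (\ref{braid}).

If $p$ has degree $n$ in $w(1-w)$, the coefficient of $\ln x$ has a pole $w^{-2n-2}$, while the free correlator has a simple pole. Each action of the Casimir $\Delta(\Delta+3)$ raises the order of the pole by one. The anomalous dimensions therefore grow as $\Delta^{4n+2}$, which is the behavior of a vertex with $4n+4$ derivatives. Eight derivatives allow only $n=0,1$. The choices $p=-1$ and $p=w(1-w)$ give $\psi_0$ and $\psi_1$, and substitution shows that both satisfy (\ref{braid}).

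To compute the integrals, expand $h(x)=\sum_ja_jx^j$. With $H_j$ the harmonic numbers,
\begin{equation}
\psi(0)=-\sum_{j\ge1}a_j,\qquad
\cI=\sum_{j\ge1}\frac{j\,a_j}{(j+1)(j+2)},\qquad
\cJ=\sum_{j\ge1}a_j\left(\frac1j+H_j\right).
\end{equation}
For $h_0$ we have $a_j=\frac1{j+2}-\frac1j$. This gives $\psi(0)=\frac32$, $\cI=2\zeta(2)-\frac72$ and $\cJ=-2\zeta(2)-\frac14$. For $h_1$ we write
\begin{equation}
h_1=-\sum_{j\ge0}\frac{x^j}{(j+3)(j+4)}\;-\;x(1-x)\ln(1-x)\;+\;\frac x2 .
\end{equation}
The three pieces contribute
\begin{equation}
\psi(0)=\tfrac14+0-\tfrac12,\qquad
\cI=-\tfrac1{36}+\tfrac1{24}+\tfrac1{12},\qquad
\cJ=-\tfrac{101}{144}-\tfrac12+1 ,
\end{equation}
which are the values in (\ref{table}).

\section{The quartic term from the torus}

Here we compute $c_2$ and $c_2'$ directly at genus one. The mechanism is the collision of two vertex operators, as in \cite{Tse}. In our setting the winding sum enforces the collision.

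Put type IIB theory on a circle of radius $R$, with $\eta=\alpha'/R^2\ll1$. Scatter a massless NS-NS quantum (legs 2, 3), with no momentum along the circle, off a singly wound string in its ground state (legs 1, 4). After T-duality this is a four-graviton amplitude. Up to a common kinematic factor, its sphere and torus terms are \cite{amp}
\begin{multline}
\frac1{stu}\frac{\Gamma(1-s)\Gamma(1-t)\Gamma(1-u)}{\Gamma(1+s)\Gamma(1+t)\Gamma(1+u)}\\
+2\pi g_s^2\int_{\mathcal F}\frac{d^2\omega}{\omega_2^2}\int\prod_{i=1}^3\frac{d^2z_i}{\omega_2}\,\Lambda(z_{14})\,e^{\sum_{i<j}s_{ij}G(z_{ij})}.
\end{multline}
Here $s=s_{12}=s_{34}=\alpha'(E^2-M^2)/4$ with $M=R/\alpha'$. The other invariants are $t=s_{14}=s_{23}$ and $u=s_{13}=s_{24}=-s-t$, and
\begin{equation}
G(z)=-\ln\left|\frac{\theta_1(z)}{\theta_1'(0)}\right|^2+\frac{2\pi(\mathrm{Im}\,z)^2}{\omega_2},\qquad
\Lambda(z)=\sum_{v\in\mathbb Z+\omega\mathbb Z}e^{-\pi|z+v|^2/\eta\omega_2}.
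\end{equation}
The function $\Lambda$ is the Poisson resummed sum over maps from the torus to the dual circle. The prefactor $1/\eta$ from the resummation converts the dual coupling into $g_s^2$.

Set $t=0$ and take $s$ near a positive integer $n$. The sphere term becomes $1/[n^2(n-s)]$. For large $R$ this resonance is the wound string with one left-mover and one right-mover of momentum $n/R$, carrying the polarization of the incoming quantum.

In the torus term the integrals over $z_2$ and $z_3$ decouple. With $z=z_{14}$, each equals
\begin{equation}
\int\frac{d^2w}{\omega_2}\,e^{s[G(w)-G(w+z)]}\simeq\frac{\pi\rho_n(z)}{\omega_2\,(n-s)},
\end{equation}
where $\rho_n$ is the coefficient of $|w|^{2n-2}$ in $|w|^{2n}e^{n[G(w)-G(w+z)]}$. For small $w$ and $z$ the last function is $|w+z|^{2n}$, so $\rho_n=n^2|z|^2+O(|z|^4)$. The factor $\Lambda$ confines $z$ to $|z|^2\sim\eta\omega_2$. Using $\int_{\mathcal F}d^2\omega/\omega_2^2=\pi/3$, the double pole is
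\begin{equation}
\frac{2\pi^3g_s^2n^4}{(n-s)^2}\int_{\mathcal F}\frac{d^2\omega}{\omega_2^5}\int d^2z\,|z|^4e^{-\pi|z|^2/\eta\omega_2}
=\frac{4\pi^2}3\,\frac{g_s^2\eta^3n^4}{(n-s)^2}.
\end{equation}
The higher terms in $\rho_n$ contribute at most at order $\eta^4\ln\eta$. The same is true of the region $\omega_2\gtrsim1/\eta$, which describes massless emission and is defined by the usual analytic continuation.

The pole is thus shifted by $\delta s=-\frac{4\pi^2}3g_s^2\eta^3n^6$. Since $\delta E=2\,\delta s/R$,
\begin{equation}
\delta E=-\frac{8\pi^2}3\,\frac{g_s^2\alpha'^3n^6}{R^7}
\label{dE}
\end{equation}
for every polarization.

In the effective theory, split the transverse fluctuation as $X_L+X_R$. To leading order $Q=16(X_L'')^2(X_R'')^2$ and $k=4X_L''\cdot X_R''$. One quantum of momentum $n/R$ has $\langle(X_L'')^2\rangle=\alpha'n^3/R^4$. First order perturbation theory in (\ref{DS}) then gives
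\begin{equation}
\delta E=32\pi\left(c_2\pm\tfrac12c_2'\right)\frac{\alpha'^2n^6}{R^7},
\end{equation}
with the upper sign for symmetric traceless polarizations and the lower sign for antisymmetric ones. Comparing with (\ref{dE}), we find $c_2'=0$ and $c_2=-\frac\pi{12}g_s^2\alpha'$, in agreement with sections 2 and 4.

\end{document}
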